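\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[Failure of local existence for non-resistive MHD]{Failure of local existence for the non-resistive MHD equations with zero initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
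\keywords{Non-resistive MHD equations; Ill-posedness; Non-existence; Besov spaces.}

\begin{abstract}
We prove that the viscous non-resistive MHD equations in $\RR^d$, $d\ge2$, are ill-posed even if the fluid is initially at rest. For every $0<s\le\frac d2$ and $u_0=0$, the magnetic field exhibits norm inflation in $H^s$, and for a generic $b_0\in H^s$ no finite-energy solution remains bounded in $H^s$ on any interval $[0,T]$. In particular, local existence fails in $H^{\frac d2}\times H^{\frac d2}$ and in $H^{\frac d2-1}\times H^{\frac d2}$, which answers questions of Fefferman, McCormick, Robinson and Rodrigo. The same conclusions hold in $B^s_{p,q}$ for $0<s<\frac dp$, and in every critical space $B^{d/p}_{p,q}$ apart from the family $q=1$, $p<\infty$, where local existence is known. Earlier examples of norm inflation rely on a rough initial velocity. Here the Lorentz force of a small magnetic field produces an arbitrarily large deformation in an arbitrarily short time.
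\end{abstract}
\maketitle

\section{Introduction}
A viscous, perfectly conducting incompressible fluid in $\RR^d$, $d\ge2$, is described by the non-resistive magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\left\{\aligned
&\partial_tu-\Delta u+\nabla P=b\cdot\nabla b-u\cdot\nabla u,\\
&\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\\
&\Div u=\Div b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\endaligned\right.
\end{equation}
with velocity $u$, magnetic field $b$ and pressure $P$.

Fefferman, McCormick, Robinson and Rodrigo proved local existence and uniqueness for $s>\frac d2$, first in $H^s\times H^s$ \cite{FMRR} and then in $H^{s-1+\eps}\times H^s$ \cite{FMRR2}. They suspected that the system is ill-posed in $H^{\frac d2}$, and they asked whether a failure of local existence can be demonstrated, if only for a model problem. At the critical regularity, Chemin et al.\ \cite{CMRR} obtained local existence in $B^{d/2-1}_{2,1}\times B^{d/2}_{2,1}$. This was extended to $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$ by Li, Tan and Yin \cite{LTY} for $p\le2d$ and by Ye, Luo and Yin \cite{YLY} for $p<\infty$. For continuous dependence in these spaces see \cite{YLY} and Guo \cite{Guo}.

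In the opposite direction, Chen, Nie and Ye \cite{CNY} proved norm inflation of $b$ in $\dot B^{d/p-1}_{p,q}\times\dot B^{d/p}_{p,q}$ for $1\le p\le\infty$ and $q>1$, and hence in $H^{\frac d2-1}\times H^{\frac d2}$. Ban, Guo and Guo \cite{BGG} treated the endpoint $(p,q)=(\infty,1)$. Wan, Ye and Yin \cite{WYY} obtained norm inflation in $H^{s-1}\times H^s$ for $d=3$ and $1<s<\frac32$, and Wang \cite{W} did so in $H^{s'}\times H^s$ for $d=2,3$, $s>\frac d2$ and $s'<s-1$. In each of these works the field is stretched by a specially constructed high-frequency initial velocity, which is small only in a weak norm. They do not cover $H^{\frac d2}\times H^{\frac d2}$, and they do not give a datum without a solution. This leaves the following problem.

\medskip
\noindent\textbf{Question.} \emph{Is \eqref{MHD} ill-posed for $b_0\in H^{\frac d2}$ when $u_0$ is smooth, or even zero? Does local existence itself fail?}
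\medskip

We answer both parts affirmatively. The mechanism is the following. We take a field equal to $\kappa e_1$ near the origin and add $N$ bumps of amplitude $a$, supported in consecutive dyadic annuli. The bumps cost $aN^{1/q}$ in $B^{d/p}_{p,q}$. Through the cross terms in $b\otimes b$ they create a strain of size $\kappa aN$ at the origin, which can be large when $q>1$. We choose the bumps so that this strain keeps its sign under every diagonal deformation of size at most $M$. The deformation then reaches $M$, however large $M$ is. Finally we place a small perturbation at a point where this happens, and the flow amplifies it.

The scheme of a large Lagrangian deformation followed by a high-frequency perturbation is due to Bourgain and Li \cite{BL}, who used it for the Euler equations with symmetric multi-scale data; see also Elgindi and Jeong \cite{EJ}. Elgindi and Masmoudi \cite{EM} used the unboundedness of singular integrals on $L^\infty$ to prove mild ill-posedness for several systems, including Oldroyd-B. Our stability estimate follows the Lagrangian--Eulerian commutator method of Constantin \cite{C} and Constantin and La \cite{CL}. Other Lagrangian estimates in critical spaces appear in \cite{Guo,BGG}.

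Let $\cD(\Omega)$ be the space of smooth divergence-free fields with compact support in $\Omega$, and let $\cD=\cD(\RR^d)$. A solution is \emph{smooth} on $[0,T]$ if it lies in $C([0,T];H^m)$ for all $m$. A \emph{finite-energy solution} on $[0,T]$ is a distributional solution that is weakly continuous with values in $L^2$, takes the initial data, and satisfies
\begin{equation}\label{energy}
\|(u,b)(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\dd t'\le\|(u_0,b_0)\|_{L^2}^2,\qquad 0\le t\le T.
\end{equation}

\begin{theorem}\label{H}
Let $d\ge2$, $0<s\le\frac d2$ and $u_0\in\cD$, for instance $u_0=0$.
\begin{enumerate}
\item[(i)] For every $\delta>0$ there are $b_0\in\cD$ and $T\in(0,\delta)$ such that the solution of \eqref{MHD} is smooth on $[0,T]$ and
\[\|b_0\|_{H^s}\le\delta,\qquad\|b(T)\|_{H^s}>1/\delta.\]
\item[(ii)] For all divergence-free $b_0\in H^s$ outside a meagre set, there is no $T>0$ for which \eqref{MHD} has a finite-energy solution with $b\in L^\infty(0,T;H^s)$. Some of these $b_0$ are continuous, compactly supported and arbitrarily small.
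\item[(iii)] If $s=\frac d2$, then for these $b_0$ there is no $T>0$ for which \eqref{MHD} has a distributional solution with $u\in L^4(0,T;L^4)$ and $b\in L^\infty(0,T;H^{\frac d2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
The velocity class in {\rm(iii)} contains $L^\infty_TH^{\frac d2}$ and $L^\infty_TH^{\frac d2-1}\cap L^2_TH^{\frac d2}$. The range of $s$ is optimal at both ends: {\rm(i)} fails for $s>\frac d2$ by \cite{FMRR}, and for $s=0$, $u_0=0$ by \eqref{energy}.
\end{remark}

Theorem \ref{H} follows from a statement in which the data are measured in a strong norm $\cX$ and the solution in a weak norm $\cY$. We consider three pairs:
\begin{enumerate}
\item[(a)] $\cX=B^d_{1,q}$ with $q>1$, and $\cY=\dot B^0_{\infty,\infty}$;
\item[(b)] $\cX=\dot B^0_{\infty,1}$ and $\cY=\dot B^0_{\infty,\infty}$;
\item[(c)] $\cX=B^s_{p,1}$ and $\cY=\dot B^s_{p,\infty}$, with $1\le p<\infty$ and $0<s<\frac dp$.
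\end{enumerate}

\begin{theorem}[Main result]\label{main}
Let $d\ge2$ and let $(\cX,\cY)$ be one of these pairs. Let $u_0,\bar b_0\in\cD$, and let $\omega$ be an open ball disjoint from $\supp\bar b_0$. For every $\delta>0$ there are $\beta\in\cD(\omega)$ and $T\in(0,\delta)$ such that the solution with data $(u_0,\bar b_0+\beta)$ is smooth on $[0,T]$ and
\[\|\beta\|_{\cX}+\|\beta\|_{L^\infty}\le\delta,\qquad\|b(T)\|_{\cY}>1/\delta.\]
\end{theorem}

\begin{theorem}\label{nonex}
Let $(\cX,\cY)$ be as above, and let $Z$ be a Banach space with $\cX\cap L^1\cap L^\infty\hookrightarrow Z\hookrightarrow L^2$. For a nonempty open set $\Omega\subset\RR^d$, let $Z(\Omega)$ be the closure of $\cD(\Omega)$ in $Z$. Fix $u_0\in\cD$. Then the set of $b_0\in Z(\Omega)$ for which \eqref{MHD} has, for some $T>0$, a finite-energy solution with $b\in L^\infty(0,T;\cY)$ is meagre in $Z(\Omega)$.
\end{theorem}

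By the Besov embeddings, each space in the next corollary has a norm that is controlled by that of $\cX$ and controls that of $\cY$, for one of the three pairs.

\begin{corollary}\label{Besov}
Let $1\le p,q\le\infty$. Assume that $0<s<\frac dp$, or that $s=\frac dp$ and $q>1$, or that $(s,p,q)=(0,\infty,1)$. Then parts {\rm(i)} and {\rm(ii)} of Theorem \ref{H} hold with $H^s$ replaced by $B^s_{p,q}$ or by $\dot B^s_{p,q}$. In {\rm(ii)}, $b_0$ ranges over the closure of $\cD$ in the intersection of this space with $L^2$.
\end{corollary}

\begin{remark}
The pair {\rm(a)} also covers $L^\infty$, $BMO$ and $W^{d/p,p}$ for $1<p<\infty$. We do not claim that a finite-energy solution exists for the data in Theorem \ref{nonex}, nor that its $\cY$ norm would be infinite at every positive time. The theorem says that any such solution is unbounded in $\cY$ on every interval $(0,T)$.
\end{remark}

The table compares these results with the earlier ones. In the critical scale, local existence fails for exactly those $(p,q)$ not covered by \cite{LTY,YLY}.

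\begin{table}[ht]\small
\begin{tabular}{l|l|l|l}
\toprule
Results&Space for $b_0$&Velocity $u_0$&Conclusion\\\midrule
\cite{LTY,YLY}&$\dot B^{d/p}_{p,1}$, $p<\infty$&any in $\dot B^{d/p-1}_{p,1}$&Local existence\\
\cite{CNY}&$\dot B^{d/p}_{p,q}$, $q>1$&constructed&Norm inflation\\
\cite{BGG}&$\dot B^0_{\infty,1}$&constructed&Norm inflation\\
\cite{WYY}&$H^s(\RR^3)$, $1<s<\frac32$&constructed&Norm inflation\\\midrule
Corollary \ref{Besov}&$\dot B^{d/p}_{p,q}$, $q>1$ or $p=\infty$;&zero, or any in $\cD$&Norm inflation\\
&$B^s_{p,q}$, $0<s<\frac dp$&&and non-existence\\\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
We use the Littlewood--Paley operators $\dot\Delta_j,\dot S_j$ and the Besov spaces of \cite[Chapter 2]{BCD}, with radial cut-offs. For a matrix $A$, $|A|$ is the operator norm. We write $(\Div F)^i=\partial_kF^{ik}$, $(\nabla X)^{ik}=\partial_kX^i$, $B_\rho=B(0,\rho)$ and
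\[\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0).\]
Fix $r\in[4d,\infty)$ and put $\sigma=d/r\le\frac14$. In case (c) we take $r$ so large that $\sigma<s$. Set
\[[f]_\alpha=\|f\|_{\dot B^\alpha_{r,1}},\qquad
\|u\|_{E^\alpha_T}=\int_0^T[\nabla u]_\alpha\dd t+\Big(\int_0^T[u]_\alpha^2\dd t\Big)^{\frac12},\qquad E_T=E_T^\sigma.\]
The norm $[\,\cdot\,]_\sigma$ is dilation invariant up to a constant. For $f,g\in L^r$ and $0<\alpha<1$ we have (see \cite[Chapter 2]{BCD})
\begin{gather}
[f]_\alpha\approx\int_{\RR^d}\frac{\|f(\cdot+z)-f\|_{L^r}}{|z|^{d+\alpha}}\dd z\approx\sum_{j\in\mathbb Z}2^{j\alpha}\sup_{|z|\le2^{-j}}\|f(\cdot+z)-f\|_{L^r},\label{diff}\\
[fg]_\alpha\le C\big(\|f\|_{L^\infty}[g]_\alpha+\|g\|_{L^\infty}[f]_\alpha\big),\qquad\|f\|_{L^\infty}\le C[f]_\sigma.\label{prod}
\end{gather}
If $\Psi$ is a diffeomorphism with $\|\nabla\Psi^{\pm1}\|_{L^\infty}\le M$, then
\begin{equation}\label{comp}
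[f\circ\Psi]_\alpha\le C_M[f]_\alpha.
\end{equation}
Indeed, the $L^r$ norm of the increment of $(\dot\Delta_jf)\circ\Psi$ in the direction $z$ is at most $C_M\min(1,2^j|z|)\|\dot\Delta_jf\|_{L^r}$, and \eqref{diff} applies.

Let $\PP$ be the Leray projector and $\cG f(t)=\int_0^te^{(t-t')\Delta}\PP\Div f(t')\dd t'$.

\begin{lemma}[\cite{BCD,LR}]\label{heat}
If $\partial_tz-\Delta z=g$ and $z(0)=z_0$, then $\|z\|_{E^\alpha_T}\le C[z_0]_{\alpha-1}+C\int_0^T[g]_{\alpha-1}\dd t$. The kernel $O_t$ of $e^{t\Delta}\PP$ satisfies $|\nabla^kO_t(x)|\le C_k(\sqrt t+|x|)^{-d-k}$. Moreover, for $1\le p\le\infty$,
\begin{gather*}
\|\cG f\|_{E^\alpha_T}\le C\int_0^T[f]_\alpha\dd t,\qquad\|\nabla\cG f\|_{L^r_TL^r}\le C\|f\|_{L^r_TL^r},\\
\|\cG f(t)\|_{L^p}\le C\int_0^t(t-t')^{-\frac12}\|f(t')\|_{L^p}\dd t'.
\end{gather*}
\end{lemma}

Data in $\cD$ generate a unique maximal smooth solution by the energy method (cf.\ \cite{FMRR}). Let $X$ be the flow of $u$, and let $J=\nabla X$, $\tau=b\otimes b$ and $\tau_0=b_0\otimes b_0$. Then $\det J=1$, so $|J^{-1}|\le|J|^{d-1}$, and
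\begin{equation}\label{cauchy}
b\circ X=Jb_0,\qquad\tau\circ X=J\tau_0J^T,\qquad u=e^{t\Delta}u_0+\cG(\tau-u\otimes u).
\end{equation}
The solution continues as long as $\int_0^t\|\nabla u\|_{L^\infty}\dd t'$ stays finite. Indeed, $b$ is then bounded by \eqref{cauchy}, and Moser's inequalities give
\[\frac{\mathrm d}{\mathrm dt}\|(u,b)\|_{H^m}^2+\|\nabla u\|_{H^m}^2\le C_m\big(\|\nabla u\|_{L^\infty}+\|b\|_{L^\infty}^2\big)\|(u,b)\|_{H^m}^2.\]
The next lemma shows that a bound on $J$ alone controls the solution.

\begin{lemma}\label{apriori}
Let $M\ge2$ and $\alpha\in\{\sigma,\frac12\}$. Consider a smooth solution on $[0,T]$ with data in $\cD$ and $\|J(t)\|_{L^\infty}\le M$ for $t\le T$. Then
\begin{equation}\label{flow}
[J(t)-I]_\alpha\le C_M\int_0^t[\nabla u]_\alpha\dd t'.
\end{equation}
There is $t_0(M)>0$ such that, if also $\|u_0\|_{L^\infty}+\|b_0\|_{L^\infty}\le M$ and $T\le t_0(M)$, then
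\begin{equation}\label{ap}
\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C_M\sqrt t,\qquad\|u\|_{E^\alpha_T}\le C_M\big([u_0]_{\alpha-1}+T[\tau_0]_\alpha\big).
\end{equation}
In particular, such a solution cannot break down at a time $\le t_0(M)$ while $\|J\|_{L^\infty}\le M$.
\end{lemma}
\begin{proof}
Put $S=\nabla u\circ X$, so that $\partial_tJ=SJ$. For any $x,x'$,
\[\partial_t\big(J(x)^{-1}J(x')\big)=J(x)^{-1}\big(S(x')-S(x)\big)J(x').\]
Hence $|J(t,x')-J(t,x)|\le M^{d+1}\int_0^t|S(x')-S(x)|\dd t'$, and \eqref{flow} follows from \eqref{diff} and \eqref{comp}.

By \eqref{cauchy} and Lemma \ref{heat}, $\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C\sqrt t\,(M^4+\|u\|^2_{L^\infty_tL^\infty})$. A continuity argument gives the first bound in \eqref{ap}. By \eqref{prod} and \eqref{comp}, $[\tau]_\alpha\le C_M([\tau_0]_\alpha+[J-I]_\alpha)$ and $[u\otimes u]_\alpha\le C_M[u]_\alpha$. Therefore
\[\|u\|_{E^\alpha_T}\le C[u_0]_{\alpha-1}+C_MT[\tau_0]_\alpha+C_M(T+\sqrt T)\|u\|_{E^\alpha_T},\]
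and the last term is absorbed for small $T$. The final claim follows by taking $\alpha=\sigma$.
\end{proof}

\begin{lemma}\label{comm}
Let a vector field $\xi$ and a matrix field $f$ lie in $C^1([0,T];H^m)$ for all $m$. Put $U=\cG f$ and $W=\xi\cdot\nabla U-\cG(\xi\cdot\nabla f)$. Then
\begin{align*}
\|W\|_{E_T}\le{}&C\int_0^T\Big([\nabla\xi]_\sigma\big([\nabla U]_\sigma+[f]_\sigma\big)+\|\partial_t\xi\|_{L^\infty}[U]_\sigma\Big)\dd t\\
&+C\Big(\int_0^T[\nabla\xi]_\sigma^2[U]_\sigma^2\dd t\Big)^{\frac12}.
\end{align*}
\end{lemma}
\begin{proof}
Write $\xi\cdot\nabla g=\Pi_\xi g+\Pi'_\xi g$, where
\[\Pi_\xi g=\sum_j\dot S_{j-1}\xi\cdot\nabla\dot\Delta_jg,\qquad\Pi'_\xi g=\sum_j\dot\Delta_j\xi\cdot\nabla\dot S_{j+2}g.\]
The $j$-th term of $\Pi'_\xi g$ has spectrum in a ball of radius $C2^j$. Its $L^r$ norm is at most $C\|\dot\Delta_j\xi\|_{L^r}\min(2^j\|g\|_{L^\infty},\|\nabla g\|_{L^\infty})$. Since $\sigma>0$, we get
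\[[\Pi'_\xi g]_\sigma\le C[\nabla\xi]_\sigma[g]_\sigma,\qquad[\nabla\Pi'_\xi g]_\sigma\le C[\nabla\xi]_\sigma[\nabla g]_\sigma.\]
With Lemma \ref{heat}, this bounds $\Pi'_\xi U-\cG\Pi'_\xi f$ as required.

The remaining part $z=\Pi_\xi U-\cG\Pi_\xi f$ vanishes at $t=0$ and solves
\[\partial_tz-\Delta z=\Pi_{\partial_t\xi}U+(\Pi_\xi\Delta-\Delta\Pi_\xi)U+(\Pi_\xi\PP\Div-\PP\Div\Pi_\xi)f.\]
Clearly $[\Pi_{\partial_t\xi}U]_{\sigma-1}\le C\|\partial_t\xi\|_{L^\infty}[U]_\sigma$. Let $m(D)$ be a multiplier that is homogeneous of degree $k$ and smooth away from zero. The $j$-th term of $(\Pi_\xi m(D)-m(D)\Pi_\xi)g$ has spectrum in an annulus of size $2^j$. By the mean value theorem applied to $\dot S_{j-1}\xi$ in the convolution integral, its $L^r$ norm is at most $C2^{jk}\|\nabla\xi\|_{L^\infty}\|\dot\Delta_jg\|_{L^r}$. So the last two terms have $[\,\cdot\,]_{\sigma-1}$ norm at most $C\|\nabla\xi\|_{L^\infty}([\nabla U]_\sigma+[f]_\sigma)$. Lemma \ref{heat} completes the proof.
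\end{proof}

\section{Proof of Theorem \ref{main}}
After a translation we may assume $\omega=B_{3R}$. In cases (b) and (c) we put $q=2$. The parameters are chosen in this order: a small amplitude $\kappa$, a large deformation $M\ge2$, a tolerance $\eps$, a number of scales $N$, a concentration parameter $\mu$, and in cases (b) and (c) a last frequency. Constants denoted by $C_0$ or $c_0$ depend only on $d$, $R$ and the indices of the spaces. We take $\kappa$ so small that $C_0\kappa\le1$ for each $C_0$ that occurs. The symbol $o(1)$ refers to $N\to\infty$ with $\kappa$ and $M$ fixed.

Let $\chi\in C_c^\infty(B_R)$ be radial and equal to $1$ on $B_{R/2}$. Let $\varrho\ge0$ be smooth, not identically zero, and even in each variable, with
\begin{equation}\label{cone}
\supp\varrho\subset\big\{\tfrac12<|y|<1,\quad 8(d+2)M^{2d}y_1^2<|y|^2\big\}.
\end{equation}
Fix $j_0\ge0$ with $2^{-j_0}\le R/2$. Below, sums over $j$ run over $j_0<j\le j_0+N$. We define
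\begin{equation}\label{data}
a=\frac{\ln N}N,\qquad\psi_N(x)=x_2\Big(\kappa\chi(x)-a\sum_j\varrho(2^jx)\Big),\qquad\beta_N=\nabla^\perp\psi_N.
\end{equation}

\subsection{Estimates of the initial data}
Put $\Theta=\nabla^\perp(x_2\chi)$ and $\phi=-\nabla^\perp(x_2\varrho)$. Then
\[\beta_N=\kappa\Theta+a\sum_j\phi(2^j\cdot).\]
The bumps $\phi(2^j\cdot)$ have disjoint supports, on which $\Theta=e_1$. Since $2^{kd}\|\dot\Delta_k(\phi(2^j\cdot))\|_{L^1}\le C_M2^{-|k-j|}$, the second term has $B^d_{1,q}$ norm at most $C_MaN^{1/q}=o(1)$. So for large $N$,
\begin{equation}\label{small}
\|\beta_N\|_{B^d_{1,q}}+\|\nabla\psi_N\|_{L^\infty}\le C_0\kappa.
\end{equation}
With $G=e_1\otimes\phi+\phi\otimes e_1$ we have
\begin{equation}\label{stress}
\beta_N\otimes\beta_N=\kappa a\sum_jG(2^j\cdot)+\tau',\qquad\tau'=\kappa^2\Theta\otimes\Theta+a^2\sum_j(\phi\otimes\phi)(2^j\cdot).
\end{equation}
By dilation invariance and $a^2N\to0$,
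\begin{equation}\label{stress2}
[\tau']_\sigma\le C_M,\qquad[\beta_N\otimes\beta_N]_\sigma\le C_M\ln N.
\end{equation}

\subsection{Lifespan and large deformation}
The strain at the origin is measured by the functional
\[\ell(F)=\big(\partial_1(-\Delta)^{-1}(\PP\Div F)^1\big)(0).\]
It is given by a multiplier of degree zero, so $|\ell(F)|\le C[F]_\sigma$. If $F$ is smooth and compactly supported away from $0$, then $\ell(F)=\int\mathcal K:F\dd x$, where $\mathcal K$ is homogeneous of degree $-d$ and smooth away from $0$. The profile \eqref{cone} is designed to give the following sign.

\begin{lemma}\label{sign}
There is $c_M>0$ such that, for every diagonal matrix $A$ whose diagonal entries satisfy $\frac12M^{1-d}\le|A_i|\le M$,
\[m(A):=\int\mathcal K(Ay):AG(y)A^T\dd y\ge c_M.\]
\end{lemma}
\begin{proof}
The field $h=A\phi(A^{-1}\cdot)$ is divergence-free. The matrix $F=(AGA^T)(A^{-1}\cdot)$ equals $A_1(e_1\otimes h+h\otimes e_1)$, so $\PP\Div F=A_1\partial_1h$. Let $\Gamma$ be the fundamental solution of $-\Delta$. Since $\phi^1=-\partial_2(y_2\varrho)$,
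\[m(A)=\frac{\ell(F)}{|\det A|}=A_1^2\int(\partial_1^2\Gamma)(Ay)\phi^1(y)\dd y=A_1^2A_2\int(\partial_2\partial_1^2\Gamma)(Ay)\,y_2\varrho(y)\dd y.\]
Differentiating $\nabla\Gamma=-x/(|\mathbb S^{d-1}||x|^d)$ twice, we find
\[m(A)=\frac{d\,A_1^2A_2^2}{|\mathbb S^{d-1}|}\int\frac{|Ay|^2-(d+2)A_1^2y_1^2}{|Ay|^{d+4}}\,y_2^2\varrho(y)\dd y.\]
By \eqref{cone}, $(d+2)A_1^2y_1^2\le\frac18M^{2-2d}|y|^2\le\frac12|Ay|^2$ on $\supp\varrho$. The lemma follows.
\end{proof}

\begin{proposition}\label{deform}
Let $T_N=(1+\ln M)/(\kappa c_M\ln N)$. There is $L$, independent of $N$, with the following property. For large $N$ there are $T\in(0,T_N)$ and $x_*\in B_{2R}$ such that the solution with data $(0,\beta_N)$ is smooth on $[0,T]$ and
\[\|u\|_{E_T}+T[\tau_0]_\sigma\le L,\qquad\sup_{t\le T}\|J(t)\|_{L^\infty}=|J(T,x_*)|=M.\]
\end{proposition}
\begin{proof}
In this proof $C$ may depend on $\kappa$, $M$ and $R$, but not on $N$. Take $N$ so large that $T_N\le t_0(M)$. Let $T$ be the first time in $[0,T_N]$ at which $\|J\|_{L^\infty}=M$, and let $T=T_N$ if there is none. By Lemma \ref{apriori} and \eqref{stress2}, the solution is smooth on $[0,T]$ and
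\begin{equation}\label{L}
\|u\|_{E_T}+T[\tau_0]_\sigma+\sup_{t\le T}[J(t)-I]_\sigma\le L.
\end{equation}
By \eqref{ap}, Lemma \ref{heat} and the energy identity, we also have
\begin{equation}\label{usmall}
\sup_{t\le T}\|u(t)\|_{L^1\cap L^\infty}\le C\sqrt T,\qquad\int_0^T[u\otimes u]_\sigma\dd t\le CT.
\end{equation}

\emph{Step 1: the strain at the origin.} Let $R_i$ be the reflection in the $i$-th coordinate. We have $\beta_N(R_1x)=-R_1\beta_N(x)$ and $\beta_N(R_ix)=R_i\beta_N(x)$ for $i\ge2$. The system is invariant under reflections and under $b\mapsto-b$. By uniqueness, $u$ and $X$ commute with every $R_i$. Hence $X(t,0)=0$, the matrix $\nabla u(t,0)$ is diagonal, and so is the mean of $J(t)$ over any ball centred at $0$. We apply $\partial_1(-\Delta)^{-1}$ to the equation for $u^1$, evaluate at $0$ and integrate in time:
\[\ln\partial_1X^1(T,0)=\int_0^T\partial_1u^1(t,0)\dd t=\int_0^T\ell(\tau-u\otimes u)\dd t-\big(\partial_1(-\Delta)^{-1}u^1\big)(T,0).\]
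The last term is bounded by $C\|u(T)\|_{L^1\cap L^\infty}$. Thus \eqref{usmall} gives
\begin{equation}\label{key}
\ln M\ge\int_0^T\ell(\tau)\dd t-o(1).
\end{equation}

\emph{Step 2: summation over the scales.} Fix $t\le T$. We insert \eqref{stress} into \eqref{cauchy}. By \eqref{stress2} and \eqref{L}, the part coming from $\tau'$ has $[\,\cdot\,]_\sigma$ norm at most $C$. Put $X_j(y)=2^jX(t,2^{-j}y)$. A change of variables gives
\[\ell(\tau(t))\ge\kappa a\sum_j\ell_j-C,\qquad\ell_j=\int\mathcal K(X_j(y)):\nabla X_j\,G(y)\,\nabla X_j^T\dd y.\]
Let $A^{(j)}$ be the mean of $\nabla X_j$ over $B_1$. It is diagonal and $|A^{(j)}|\le M$. Let
\[\epsilon_j=\Big(\frac1{|B_1|}\int_{B_1}|\nabla X_j-A^{(j)}|^r\dd y\Big)^{\frac1r}\le C2^{j\sigma}\sup_{|z|\le2^{1-j}}\|J(t,\cdot+z)-J(t)\|_{L^r}.\]
By \eqref{diff} and \eqref{L}, $\sum_j\epsilon_j\le C$. We claim that
\begin{equation}\label{ellj}
\ell_j\ge c_M-C\epsilon_j.
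\end{equation}
Since $|X_j(y)|\ge M^{1-d}|y|$, we have $|\ell_j|\le C$. This proves \eqref{ellj} when $\epsilon_j>\frac12M^{1-d}$. Otherwise $A^{(j)}$ is within $\frac12M^{1-d}$ of some value of $\nabla X_j$, so it satisfies the hypothesis of Lemma \ref{sign}. As $r>d$ and $X_j(0)=0$, Morrey's inequality gives $|X_j(y)-A^{(j)}y|\le C\epsilon_j$ on $B_1$. On $\supp G$, both $X_j(y)$ and $A^{(j)}y$ lie outside $B_{M^{1-d}/4}$, where $\mathcal K$ is bounded and Lipschitz. Hence $|\ell_j-m(A^{(j)})|\le C\epsilon_j$, and \eqref{ellj} follows.

Summing, we obtain $\ell(\tau(t))\ge\kappa c_M\ln N-C$. Then \eqref{key} gives
\[\kappa c_MT\ln N\le\ln M+o(1).\]
So $T<T_N$ for large $N$, and therefore $\|J(T)\|_{L^\infty}=M$.

\emph{Step 3: location of the maximum.} By \eqref{usmall}, $\|X(t)-\mathrm{id}\|_{L^\infty}=o(1)$. If $|x|\ge2R$, then $X(t,x)$ stays at distance at least $R/2$ from the support of $\tau(t')$ for all $t,t'\le T$. The kernel bound in Lemma \ref{heat} gives $|(\nabla\cG\tau)(t,X(t,x))|\le CT$. Together with \eqref{usmall}, this shows that $\int_0^T|\nabla u(t,X(t,x))|\dd t=o(1)$ uniformly in $|x|\ge2R$. Hence $|J(T,x)|\le\frac32$ there, and the maximum is attained in $B_{2R}$.
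\end{proof}

\subsection{Stability of the flow}
We next show that the deformation survives any change of the stress that is bounded in $\dot B^\sigma_{r,1}$. It is essential that the constants depend only on $L$.

\begin{proposition}\label{stab}
For every $L$ there are $\eta_L,C_L>0$ with the following property. Let $(u_1,b_1)$ be smooth on $[0,T]$ with data $(0,b_{1,0})$, $b_{1,0}\in\cD$, and assume $\|u_1\|_{E_T}+T[\tau_{1,0}]_\sigma\le L$. Let $u_{2,0},b_{2,0}\in\cD$ satisfy
\[\eta:=\|e^{t\Delta}u_{2,0}\|_{E_T}+T[\tau_{2,0}-\tau_{1,0}]_\sigma\le\eta_L,\qquad\tau_{i,0}=b_{i,0}\otimes b_{i,0}.\]
Then the solution with data $(u_{2,0},b_{2,0})$ is smooth on $[0,T]$, and $\sup_{t\le T}\|J_2-J_1\|_{L^\infty}\le C_L\eta$.
\end{proposition}
\begin{proof}
Here $K$ denotes constants that depend only on $L$, $d$ and $r$. Put
\[v_i=u_i\circ X_i=\partial_tX_i,\qquad F_i=J_i\tau_{i,0}J_i^T-v_i\otimes v_i,\]
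and let $D(t)=\|v_2-v_1\|_{E_t}$ and $k(t)=[v_2(t)-v_1(t)]_\sigma$. Then $[J_2(t)-J_1(t)]_\sigma\le D(t)$. Since $\int_0^T\|\nabla u_1\|_{L^\infty}\dd t\le CL$, the estimates \eqref{prod}, \eqref{comp} and \eqref{flow} give
\[\sup_{t\le T}\big(\|J_1^{\pm1}\|_{L^\infty}+[J_1-I]_\sigma\big)+\|v_1\|_{E_T}+\int_0^T[F_1]_\sigma\dd t\le K.\]
Choose $\epsilon_L\in(0,1)$ so that $D(t)\le\epsilon_L$ implies $\|(J_2-J_1)J_1^{-1}\|_{L^\infty}\le\frac12$ at time $t$. We work on an interval $[0,T']\subset[0,T]$ on which the second solution is smooth and $D\le\epsilon_L$.

For $0\le\theta\le1$, the map $X^\theta=X_1+\theta(X_2-X_1)$ is a diffeomorphism. The gradients of $X^\theta$ and of its inverse are bounded by $K$, and by \eqref{diff} and \eqref{comp} they differ from $I$ by at most $K$ in $[\,\cdot\,]_\sigma$. So composition with $X^\theta$ or its inverse has norm at most $K$, both on $\dot B^\sigma_{r,1}$ and on $E_t$. Define
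\[f_\theta=F_1\circ(X^\theta)^{-1},\qquad U_\theta=\cG f_\theta,\qquad\xi_\theta=(X_2-X_1)\circ(X^\theta)^{-1}.\]
Then $\partial_\theta f_\theta=-\xi_\theta\cdot\nabla f_\theta$. Hence $\partial_\theta(U_\theta\circ X^\theta)=W_\theta\circ X^\theta$, where $W_\theta=\xi_\theta\cdot\nabla U_\theta-\cG(\xi_\theta\cdot\nabla f_\theta)$. At $\theta=0$ we have $U_\theta\circ X^\theta=v_1$. Using \eqref{cauchy} for $u_2$, we obtain
\begin{equation}\label{split}
v_2-v_1=\int_0^1W_\theta\circ X^\theta\dd\theta+\Big(e^{t\Delta}u_{2,0}+\cG\big((F_2-F_1)\circ X_2^{-1}\big)\Big)\circ X_2.
\end{equation}
Set
\begin{align*}
\rho&=[v_1]_\sigma+[v_2]_\sigma+\Big(\int_0^1[U_\theta]_\sigma^2\dd\theta\Big)^{\frac12},\\
g&=[\tau_{1,0}]_\sigma+\rho^2+\int_0^1\big([\nabla U_\theta]_\sigma+[f_\theta]_\sigma\big)\dd\theta.
\end{align*}
By Lemma \ref{heat}, $\|g\|_{L^1(0,T')}+\|\rho\|_{L^2(0,T')}\le K$. The chain rule and \eqref{prod} give
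\begin{gather*}
[\nabla\xi_\theta]_\sigma\le KD,\qquad\|\partial_t\xi_\theta\|_{L^\infty}\le K(k+\rho D),\\
[F_2-F_1]_\sigma\le K\big([\tau_{2,0}-\tau_{1,0}]_\sigma+gD+\rho k\big).
\end{gather*}
Applying Lemmas \ref{heat} and \ref{comm} to \eqref{split}, we arrive at
\[D(t)\le K\eta+K\int_0^t(gD+\rho k)\dd t'+K\Big(\int_0^t\rho^2D^2\dd t'\Big)^{\frac12}.\]
Fix this $K$. Divide $[0,T']$ into intervals $[t_i,t_{i+1}]$ on each of which $\|g\|_{L^1}+2\|\rho\|_{L^2}\le1/(2K)$. Their number is bounded in terms of $L$. Since $D$ is nondecreasing and $\|k\|_{L^2(0,t)}\le D(t)$,
\[D(t_{i+1})\le K\eta+2K^2D(t_i)+\tfrac12D(t_{i+1}).\]
By induction, $D(T')\le C_L\eta$. If $\eta_L$ is small, this improves the assumption $D\le\epsilon_L$ by a factor $2$. Also $\|u_2\|_{E_{T'}}\le K$, so the second solution continues. A continuity argument gives $T'=T$, and the proposition follows from \eqref{prod}.
\end{proof}

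We now remove the field from a small ball around $x_*$ and add the background data.

\begin{proposition}\label{amp}
Let $0<\eps<1$. There are $T\in(0,\eps)$, a ball $Q=B(x_*,1/\mu)\subset\omega$ with $\mu\ge1$, a matrix $A$ with $\det A=1$ and $|A|=M$, and $\psi\in C_c^\infty(\omega)$ such that
\begin{equation}\label{psi}
\nabla^\perp\psi=0\ \text{ on }Q,\qquad\|\nabla^\perp\psi\|_{B^d_{1,q}}+\|\nabla\psi\|_{L^\infty}\le C_0\kappa,
\end{equation}
and the following holds. For every $h\in\cD(Q)$ with $[h]_\sigma\le1$, the solution with data $(u_0,\bar b_0+\nabla^\perp\psi+h)$ is smooth on $[0,T]$, satisfies $\|J(t)\|_{L^\infty}\le M+1$ there, and
\begin{equation}\label{affine}
\sup_{x\in Q}|A^{-1}J(T,x)-I|<\eps.
\end{equation}
\end{proposition}
\begin{proof}
Let $(u_1,b_1)$, $T$ and $x_*$ come from Proposition \ref{deform}, and let $A=J_1(T,x_*)$. Take $\chi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put
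\[\psi(x)=\psi_N(x)-\chi_0\big(\mu(x-x_*)\big)\big(\psi_N(x)-\psi_N(x_{*,1},x_{*,2},x_3,\dots,x_d)\big).\]
On $Q$ this function does not depend on $x_1$ or $x_2$, so $\nabla^\perp\psi=0$ there. For fixed $N$ and $\mu\to\infty$,
\begin{align*}
\mu(\psi-\psi_N)(x_*+y/\mu)&\to-\chi_0(y)\big(y_1\partial_1\psi_N(x_*)+y_2\partial_2\psi_N(x_*)\big),\\
\beta_N(x_*+y/\mu)&\to\beta_N(x_*),
\end{align*}
in $C^k(B_2)$ for every $k$. The map $f\mapsto f(\mu\,\cdot)$ is bounded on $L^\infty$, $\dot B^\sigma_{r,1}$ and $B^d_{1,1}$, uniformly in $\mu\ge1$. So by \eqref{small}, for $\mu\ge\mu(N)$ we have $\psi\in C_c^\infty(\omega)$, the bound \eqref{psi}, and
\[[\nabla^\perp\psi\otimes\nabla^\perp\psi-\beta_N\otimes\beta_N]_\sigma\le C_0.\]
At each point at most one of $\bar b_0$, $\nabla^\perp\psi$ and $h$ is nonzero. Hence, for $b_{2,0}=\bar b_0+\nabla^\perp\psi+h$ and $u_{2,0}=u_0$, the quantity $\eta$ of Proposition \ref{stab} satisfies
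\[\eta\le\|e^{t\Delta}u_0\|_{E_{T_N}}+T_N\big([\bar b_0\otimes\bar b_0]_\sigma+C_0\big)=o(1),\]
uniformly in $h$ and in $\mu\ge\mu(N)$. Fix $N$ so that $T_N<\eps$, $\eta\le\eta_L$ and $C_L\eta\le\frac13\eps M^{1-d}$. Then fix $\mu\ge\mu(N)$ so that $|J_1(T,x)-A|\le\frac13\eps M^{1-d}$ on $Q$. Since $|A^{-1}|\le M^{d-1}$, Proposition \ref{stab} gives the conclusion.
\end{proof}

\subsection{Norm inflation}
We use the objects of Proposition \ref{amp}. By the singular value decomposition there is an orthogonal matrix $O$ such that $\tilde A=AO$ satisfies $|\tilde Ae_1|=M$ and $|\tilde Ae_2|\le1$. For $H\in\cD(B_1)$ to be chosen, we take
\[h(x)=OH\big(\mu O^T(x-x_*)\big).\]
Define
\[\Psi(y)=\mu\tilde A^{-1}\big(X(T,x_*+Oy/\mu)-X(T,x_*)\big),\qquad\tilde b(z)=b\big(T,X(T,x_*)+\tilde Az/\mu\big).\]
Then $\Psi$ is a volume-preserving diffeomorphism with $\Psi(0)=0$. The initial field equals $h$ on $Q$. So \eqref{cauchy} and \eqref{affine} give
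\begin{equation}\label{probe}
|\nabla\Psi(y)-I|<\eps,\qquad\tilde b(\Psi(y))=\tilde A\,\nabla\Psi(y)H(y)\qquad\text{for }y\in B_1.
\end{equation}
In particular $\Psi(B_1)\supset B_{1/2}$ when $\eps\le\frac14$. Fix a radial $\chi_1\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/3}$. Below, the constants in $\mathcal O(\eps)$ are of type $C_0$, and $\eps$ is taken small accordingly.

\medskip
\noindent\textbf{Case (a).} Let $\zeta=\nabla^\perp(y_2\chi_1)$, $H=\kappa\zeta$ and $\beta=\nabla^\perp\psi+h$. We have $\|h\|_{B^d_{1,1}}\le C_0\kappa$. Hence $[h]_\sigma\le1$ and $\|\beta\|_{\cX}+\|\beta\|_{L^\infty}\le C_0\kappa$. By parity, $\int\zeta\,\zeta^1\dd y=\|\zeta^1\|_{L^2}^2e_1$. So \eqref{probe} gives
\[\int\tilde b\,\zeta^1\dd z=\kappa\tilde A\int_{B_1}\nabla\Psi(y)\zeta(y)\,\zeta^1(\Psi(y))\dd y=\kappa\tilde A\big(\|\zeta^1\|_{L^2}^2e_1+\mathcal O(\eps)\big).\]
The modulus of this vector is at least $c_0\kappa M$. The left side is the pairing of $b(T,X(T,x_*)+\cdot/\mu)$ with $\varphi=\zeta^1(\tilde A^{-1}\cdot)$. The function $\varphi$ has mean zero, is supported in $B_M$, and satisfies $\|\varphi\|_{L^1}\le C_0$ and $\|\nabla\varphi\|_{L^1}\le C_0M^{d-1}$. Thus
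\[\|\dot\Delta_j\varphi\|_{L^1}\le C_0\min(1,2^jM,2^{-j}M^{d-1}),\qquad\|\varphi\|_{\dot B^0_{1,1}}\le C_0\ln M.\]
By duality and dilation invariance,
\begin{equation}\label{lowa}
\|b(T)\|_{\dot B^0_{\infty,\infty}}\ge c_0\kappa M/\ln M.
\end{equation}

\medskip
\noindent\textbf{Case (c).} For large $\nu$ put $n=\mu\nu$, $\gamma=\kappa\mu^{d/p}n^{-s}$ and
\[H=\gamma\nu^{-1}\nabla^\perp\big(\chi_1(y)\sin(\nu y_2)\big),\qquad\beta=\nabla^\perp\psi+h.\]
Fix an integer $m>s$. For $0\le k\le m$ we have $\|\nabla^kh\|_{L^p}\le C_0\kappa n^{k-s}$, so $\|h\|_{B^s_{p,1}}\le C_0\kappa$. Moreover $\|h\|_{L^\infty}+[h]_\sigma\le C_0\gamma\nu^\sigma$, which tends to $0$ as $\nu\to\infty$ because $\sigma<s$. Since $B^d_{1,2}\hookrightarrow B^s_{p,1}$, for large $\nu$ we have $[h]_\sigma\le1$ and $\|\beta\|_{\cX}+\|\beta\|_{L^\infty}\le C_0\kappa$.

On $B_{1/3}$, $H=\gamma\cos(\nu y_2)e_1$. For $y\in B_{1/4}$ and $0\le k\le m$, \eqref{probe} shows that
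\[\Psi^{-1}\big(\Psi(y)+k\pi e_2/\nu\big)=y+k\pi e_2/\nu+\mathcal O(\eps)/\nu\in B_{1/3}.\]
Therefore
\[\tilde b\big(\Psi(y)+k\pi e_2/\nu\big)=\gamma\tilde A\big((-1)^k\cos(\nu y_2)e_1+\mathcal O(\eps)\big).\]
Let $z_0=\pi\tilde Ae_2/n$, so that $|z_0|\le\pi/n$, and let $\delta_{z_0}f=f(\cdot+z_0)-f$. At the point $X(T,x_*+Oy/\mu)$ we get
\[|\delta_{z_0}^mb(T)|\ge\gamma M\big(2^m|\cos(\nu y_2)|-C_0\eps\big).\]
As $X(T)$ preserves volume, $\|\delta^m_{z_0}b(T)\|_{L^p}\ge c_0\gamma M\mu^{-d/p}=c_0\kappa Mn^{-s}$. On the other hand,
\[\|\delta^m_{z_0}f\|_{L^p}\le C_0\sum_j\min(1,2^j|z_0|)^m\|\dot\Delta_jf\|_{L^p}\le C_0|z_0|^s\|f\|_{\dot B^s_{p,\infty}},\]
where this sum runs over all $j\in\mathbb Z$. Hence
\begin{equation}\label{lowc}
\|b(T)\|_{\dot B^s_{p,\infty}}\ge c_0\kappa M.
\end{equation}

\medskip
\noindent\textbf{Case (b).} The field $\nabla^\perp\psi$ need not be small in $\dot B^0_{\infty,1}$. We make it small by oscillating it across its own field lines. This hardly changes the flow.

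\begin{lemma}\label{osc}
Let $u_0,g\in\cD$, $\psi\in C_c^\infty(\RR^d)$ and $V=\nabla^\perp\psi$, with $|g||V|\equiv0$. Suppose that the solution $(\bar u,\bar b)$ with data $(u_0,g+V)$ is smooth on $[0,T]$, with flow $\bar X$ and $\bar J=\nabla\bar X$. Suppose also that, for some $M'\ge2$,
\[\sup_{t\le T}\|\bar J\|_{L^\infty}\le M'-1,\qquad\|u_0\|_{L^\infty}+\|g\|_{L^\infty}+2\|V\|_{L^\infty}\le M',\qquad T\le t_0(M').\]
Put $V^\Lambda=\sqrt2\cos(\Lambda\psi)V=\nabla^\perp(\sqrt2\Lambda^{-1}\sin\Lambda\psi)$. Then
\[\limsup_{\Lambda\to\infty}\|V^\Lambda\|_{\dot B^0_{\infty,1}}\le C_0\|\nabla\psi\|_{L^\infty}.\]
For large $\Lambda$ the solution with data $(u_0,g+V^\Lambda)$ is smooth on $[0,T]$, and its deformation $J$ converges to $\bar J$ uniformly on $[0,T]\times\RR^d$ as $\Lambda\to\infty$.
\end{lemma}
\begin{proof}
The first claim follows by summing
\[\|\dot\Delta_jV^\Lambda\|_{L^\infty}\le C_0\min\big(2^j\Lambda^{-1},\ 2^{-j}(\Lambda\|\nabla\psi\|_{L^\infty}^2+\|\nabla V\|_{L^\infty})\big).\]
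In the rest of the proof $C$ is independent of $\Lambda\ge1$. The two initial stresses are related by $\tau_0=\bar\tau_0+\cos(2\Lambda\psi)V\otimes V$. We work on a time interval on which the new solution is smooth and $\|J-\bar J\|_{L^\infty}\le1$. Since $[\tau_0]_{1/2}\le C\Lambda^{1/2}$, Lemma \ref{apriori} gives
\begin{equation}\label{high}
\|u\|_{L^\infty}\le C,\qquad[J-\bar J]_{1/2}\le C\Lambda^{1/2}.
\end{equation}
Let $Y=\bar JV$. Because $V\cdot\nabla\psi=0$ and $\Div V=0$, for each $i$ we have
\[\Div\big(\cos(2\Lambda\psi)Y^iV\big)=\frac1{2\Lambda}\nabla^\perp(\sin2\Lambda\psi)\cdot\nabla Y^i=-\frac1{2\Lambda}\Div\big(\sin(2\Lambda\psi)\nabla^\perp Y^i\big).\]
Thus $J\tau_0$ has the same divergence as
\[\Sigma=\bar J\bar\tau_0+(J-\bar J)\tau_0-\frac1{2\Lambda}\sin(2\Lambda\psi)\nabla^\perp Y,\]
where $\nabla^\perp Y$ is the matrix with rows $\nabla^\perp Y^i$. For any matrix field $F$, Piola's identity reads $\Div((FJ^T)\circ X^{-1})=(\Div F)\circ X^{-1}$. So by \eqref{cauchy}, $\tau$ has the same divergence as $\tilde\tau=(\Sigma J^T)\circ X^{-1}$. Put
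\[\mathcal N(t)=\Lambda^{-1}+\sup_{t'\le t}\|X(t')-\bar X(t')\|_{W^{1,r}}.\]
Since $\bar\tau=\bar b\otimes\bar b$ is Lipschitz,
\[\|\tilde\tau-\bar\tau\|_{L^r}\le\|\Sigma J^T-\bar J\bar\tau_0\bar J^T\|_{L^r}+\|\bar\tau\circ\bar X-\bar\tau\circ X\|_{L^r}\le C\mathcal N.\]
The difference $w=u-\bar u$ satisfies $w=\cG(\tilde\tau-\bar\tau-w\otimes u-\bar u\otimes w)$. Lemma \ref{heat} and the singular Gronwall inequality give $\|w(t)\|_{L^r}\le C\mathcal N(t)$. Maximal regularity then gives $\int_0^t\|w\|_{W^{1,r}}^r\dd t'\le C\int_0^t\mathcal N^r\dd t'$. Finally,
\[\partial_t(X-\bar X)=w\circ X+\bar u\circ X-\bar u\circ\bar X,\]
where $\bar u$ is smooth and $J$ is bounded. Hence $\mathcal N(t)\le\Lambda^{-1}+C\int_0^t\|w\|_{W^{1,r}}\dd t'$. Gronwall's inequality for $\mathcal N^r$ yields $\mathcal N\le C\Lambda^{-1}$. Interpolating with \eqref{high}, we find
\[\|J-\bar J\|_{L^\infty}\le C\|J-\bar J\|_{L^r}^{1-2\sigma}[J-\bar J]_{1/2}^{2\sigma}\le C\Lambda^{-1+3\sigma}\le C\Lambda^{-\frac14}.\]
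A continuity argument and Lemma \ref{apriori} extend this bound to $[0,T]$ for large $\Lambda$.
\end{proof}

Take $h$ as in case (a). Let $M'=M+3+\|u_0\|_{L^\infty}+\|\bar b_0\|_{L^\infty}$ and require $\eps\le t_0(M')$. We apply Lemma \ref{osc} with $g=\bar b_0+h$ and set $\beta=V^\Lambda+h$. For large $\Lambda$ we have $\|\beta\|_{\dot B^0_{\infty,1}}+\|\beta\|_{L^\infty}\le C_0\kappa$, and \eqref{affine} holds for the new flow. Since $V^\Lambda=0$ on $Q$, \eqref{probe} and \eqref{lowa} remain true.

\medskip
\noindent\textbf{Choice of the parameters.} In all three cases $\beta\in\cD(\omega)$ and $\|\beta\|_{\cX}+\|\beta\|_{L^\infty}\le C_0\kappa$. Choose $\kappa$ with $C_0\kappa\le\delta$. Then choose $M$ so that the right sides of \eqref{lowa} and \eqref{lowc} exceed $1/\delta$. Then choose $\eps<\delta$ as small as required above. This proves Theorem \ref{main}.\qed

\section{Proof of Theorems \ref{nonex} and \ref{H}}
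\begin{proof}[Proof of Theorem \ref{nonex}]
We first recall the weak--strong stability estimate. Let $(u,b)$ be a finite-energy solution and $(u^\sharp,b^\sharp)$ a smooth solution on $[0,T]$. Put $w=u-u^\sharp$ and $h=b-b^\sharp$. Testing the weak formulation with $(u^\sharp,b^\sharp)$ and using \eqref{energy}, we get
\begin{align*}
\|(w,h)(t)\|_{L^2}^2\le\|(w,h)(0)\|_{L^2}^2+2\int_0^t\!\!\int\Big(&(h\cdot\nabla u^\sharp)\cdot h-(w\cdot\nabla u^\sharp)\cdot w\\
&+(h\cdot\nabla b^\sharp)\cdot w-(w\cdot\nabla b^\sharp)\cdot h\Big)\dd x\dd t'.
\end{align*}
By Gronwall's inequality,
\begin{equation}\label{ws}
\|(w,h)(T)\|_{L^2}\le C^\sharp\|(w,h)(0)\|_{L^2},
\end{equation}
where $C^\sharp$ depends only on the smooth solution.

Let $S_n$ be the set of $b_0\in Z(\Omega)$ that admit a finite-energy solution on $[0,1/n]$ with $\|b\|_{L^\infty(0,1/n;\cY)}\le n$. It suffices to prove that each $S_n$ is nowhere dense. The norm of $\cY$ is a supremum of moduli of continuous linear functionals on $L^2$, so it is weakly lower semicontinuous on $L^2$. By weak continuity, these solutions satisfy $\|b(t)\|_{\cY}\le n$ at every $t\in[0,1/n]$.

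Every nonempty open set $\mathcal U\subset Z(\Omega)$ contains some $\bar b_0\in\cD(\Omega)$. Choose a ball $\omega\subset\Omega$ disjoint from $\supp\bar b_0$. On $\cD(\omega)$, the norm of $Z$ is controlled by that of $\cX\cap L^\infty$. So Theorem \ref{main} gives $b_0^\sharp=\bar b_0+\beta\in\mathcal U$ and $T<1/n$ such that the solution with data $(u_0,b^\sharp_0)$ is smooth on $[0,T]$ and $\|b^\sharp(T)\|_{\cY}>n$. By lower semicontinuity, the $\cY$ norm exceeds $n$ on an $L^2$ ball around $b^\sharp(T)$. By \eqref{ws} and $Z\hookrightarrow L^2$, a neighbourhood of $b_0^\sharp$ in $Z(\Omega)$ is disjoint from $S_n$. Hence $S_n$ is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H} and Corollary \ref{Besov}]
For $s=\frac d2$ we use the pair (a) with $q=2$, and for $s<\frac d2$ the pair (c) with $p=2$. In both cases $\cX\hookrightarrow H^s\hookrightarrow\cY$. Part (i) is Theorem \ref{main} with $\bar b_0=0$. The space $\cD$ is dense in the divergence-free subspace of $H^s$, so the first claim of (ii) is Theorem \ref{nonex} with $Z=H^s$ and $\Omega=\RR^d$. For the second claim take $Z=H^s\cap L^\infty$ and let $\Omega$ be a ball. The elements of $Z(\Omega)$ are then continuous and compactly supported, and by Baire's theorem the data without a solution are dense in $Z(\Omega)$. Corollary \ref{Besov} follows in the same way, with $H^s$ replaced by the intersection of the Besov space with $L^2$ in the definition of $Z$.

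For (iii), suppose that a distributional solution has $u\in L^4_TL^4$ and $b\in L^\infty_TH^{\frac d2}\subset L^\infty_T(H^1\cap L^4)$. Then all quadratic products of $u$ and $b$ lie in $L^2_TL^2$. By uniqueness for the linear Stokes system, $u=e^{t\Delta}u_0+\cG(b\otimes b-u\otimes u)\in L^2_TH^1$. Thus $(u,b)\in L^2_TH^1$ and $\partial_t(u,b)\in L^2_TH^{-1}$. It follows that $(u,b)\in C([0,T];L^2)$ and that the equations may be tested with $(u,b)$. The cubic terms are integrable and cancel, so \eqref{energy} holds with equality. The solution therefore has finite energy, which contradicts (ii).
\end{proof}

\end{document}
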